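\documentclass[12pt]{amsart}
\usepackage{url,amsmath,amssymb,amsthm,mathtools}
\calclayout
\newtheorem{theoremcounter}{Theorem Counter}[section]
\theoremstyle{plain}
\newtheorem{theorem}[theoremcounter]{Theorem}
\newtheorem{proposition}[theoremcounter]{Proposition}
\newtheorem{lemma}[theoremcounter]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theoremcounter]{Remark}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\emp}{\varnothing}
\newcommand{\oE}{\overline{E}}
\numberwithin{equation}{section}

\title[Discretized matrix integrals and two dualities]{Deriving discretized matrix integrals and two dualities from a family of identities for chains of partitions}
\author{Claude}
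\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maesaka, Seki, and Watanabe proved that a multiple harmonic sum equals a Riemann sum for the corresponding iterated integral.
We extend their formula to iterated integrals over real symmetric or Hermitian matrices of any size, and to iterated integrals of Selberg type.
We also extend the real duality and the duality modulo primes.
These results follow from one identity for Macdonald polynomials on an arbitrary skew diagram, which also contains the known polylogarithmic, Schur, $q$-Schur, and cyclic Schur versions of the formula.
Finally, we show that the Schur version does not extend to arbitrary indices.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Our starting point is the following identity between finite sums.
\begin{theorem}[{Maesaka--Seki--Watanabe~\cite[Theorem~1.3]{MSW}}]\label{thm:MSW}
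For positive integers $k_1,\dots,k_r$ and $N$, we have
\[
\sum_{0<m_1<\cdots<m_r<N}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}
=\sum_{\substack{0<n_{i,1}\leq\cdots\leq n_{i,k_i}<N \ (1\leq i\leq r)\\ n_{i,k_i}<n_{i+1,1} \ (1\leq i<r)}}\prod_{i=1}^r\frac{1}{(N-n_{i,1})n_{i,2}\cdots n_{i,k_i}}.
\]
\end{theorem}
For $k_r>1$, the left-hand side truncates the series for $\zeta(k_1,\dots,k_r)$, and the right-hand side is a Riemann sum for its iterated integral.
The authors of \cite{MSW} deduced from it the dualities for real and for finite multiple zeta values.
They also asked which other periods can be discretized in this way.

The formula has since been extended to multiple polylogarithms by Hirose--Matsusaka--Seki~\cite{HMS}, to Schur multiple harmonic sums with diagonally constant indices by Yamamoto~\cite{Y1}, to their $q$-analogues by Tsuruta~\cite{Ts}, and to their cyclic analogues by Fan--Lin--Yu~\cite{FLY}.
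See also \cite{HMW} for a duality of finite $q$-sums that implies it, and \cite{Y2} for hypergeometric integrals.

In this paper, we let the variables of integration be matrices.
We obtain an exact discretization of
\begin{equation}\label{eq:matrix}
\int_{0<T_1<\cdots<T_k<1}\ \prod_{l\in J}\frac{\mathrm{d}T_l}{\det(1-T_l)^{\rho}}\prod_{l\notin J}\frac{\mathrm{d}T_l}{\det(T_l)^{\rho}},
\end{equation}
where $J\subset\{1,\dots,k\}$ contains $1$ but not $k$.
Here the $T_l$ are $d\times d$ real symmetric matrices and $\rho=(d+1)/2$, or they are Hermitian matrices and $\rho=d$.
The relation $T<T'$ means that $T'-T$ is positive definite.
The integers in Theorem~\ref{thm:MSW} are replaced by partitions with at most $d$ rows, and that theorem is the case $d=1$.
Behind this result lies a single identity, which also yields a common generalization of the four formulas of \cite{HMS,Y1,Ts,FLY}.

\section{Main result}
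We write $[n]\coloneqq\{1,\dots,n\}$ and $(x)_n\coloneqq x(x+1)\cdots(x+n-1)$.
An index is a non-empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers, and it is admissible if $k_r\geq2$.
It is determined by its weight $k\coloneqq k_1+\cdots+k_r$ and the set
\[
J(\bk)\coloneqq\{1,k_1+1,\dots,k_1+\cdots+k_{r-1}+1\}\subset[k].
\]
The dual $\bk^{\dagger}$ of an admissible index and the Hoffman dual $\bk^{\vee}$ of any index are the indices of weight $k$ with
\[
J(\bk^{\dagger})=\{k+1-l\mid l\in[k]\setminus J(\bk)\},\qquad J(\bk^{\vee})=\{1\}\cup([k]\setminus J(\bk)).
\]

For partitions and symmetric functions we follow \cite{Mac}.
Fix a positive integer $d$ and real numbers $\theta,c>0$, and set $\rho\coloneqq1+\theta(d-1)$.
Using the monic Jack functions $P^{(1/\theta)}_{\lambda}$, we define $B_u(\mu,\lambda)$ by
\[
P_{\mu}^{(1/\theta)}(x)\prod_i(1-x_i)^{-u}=\sum_{\lambda\supset\mu}B_u(\mu,\lambda)P^{(1/\theta)}_{\lambda}(x).
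\]
As matrices, these satisfy $B_uB_v=B_{u+v}$, and $B_{\theta}$ is given by the product formula \eqref{eq:pieri} below.
For a partition $\lambda$ with at most $d$ rows, we set
\begin{gather*}
U(\lambda)\coloneqq\prod_{1\leq i<j\leq d}\frac{(1+\theta(j-i))_{\lambda_i-\lambda_j}}{(1+\theta(j-i-1))_{\lambda_i-\lambda_j}},\qquad
V(\lambda)\coloneqq\prod_{1\leq i<j\leq d}\frac{(\theta(j-i+1))_{\lambda_i-\lambda_j}}{(\theta(j-i))_{\lambda_i-\lambda_j}},\\
\Gamma_{\lambda}(x)\coloneqq\prod_{j=1}^d\Gamma(x+\lambda_j-\theta(j-1)),\\
H_i(\lambda)\coloneqq\frac{\Gamma_{\lambda}(\rho+(i-1)c)}{\Gamma_{\lambda}(\rho+ic)},\qquad
K_r(\lambda)\coloneqq\frac{\Gamma_{\lambda}(\rho+rc)}{\Gamma_{\lambda}(2\rho+(r-1)c)}.
\end{gather*}
Note that $K_r=1$ when $c=\rho$.

For an integer $N\geq0$, let $R\coloneqq(N^d)$ be the $d\times N$ rectangle.
For $\nu\subset R$, let $\nu^*\coloneqq(N-\nu_d,\dots,N-\nu_1)$.
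We define
\begin{align*}
Z_N(\bk)&\coloneqq\sum_{\emp=\lambda^0\subset\lambda^1\subset\cdots\subset\lambda^r\subset R}V(\lambda^r)K_r(\lambda^r)\prod_{i=1}^rB_c(\lambda^{i-1},\lambda^i)H_i(\lambda^i)^{k_i},\\
Z_N^{\flat}(\bk)&\coloneqq K_r(R)\sum_{\nu^1\subset\cdots\subset\nu^k\subset R}U(\nu^1)V(\nu^k)\prod_{l=1}^{k-1}B_c(\nu^l,\nu^{l+1})\prod_{l=1}^k\omega_l(\nu^l).
\end{align*}
Here, with $i=\#(J(\bk)\cap[l])$, we put $\omega_l(\nu)\coloneqq H_{r+1-i}(\nu^*)$ if $l\in J(\bk)$, and $\omega_l(\nu)\coloneqq H_i(\nu)$ otherwise.

\begin{theorem}[Discretization in rank $d$]\label{thm:rank}
For every index $\bk$ and every $N\geq0$, we have
\[
Z_N(\bk)=Z_N^{\flat}(\bk).
\]
\end{theorem}
If $d=\theta=c=1$, then $B_c$, $U$, $V$, and $K_r$ contribute $1$, and $H_i(\lambda)=1/(\lambda+i)$.
After adding $i$ to the variables attached to $k_i$, we obtain Theorem~\ref{thm:MSW} with $N+r+1$ in place of $N$.

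For another example, take $\theta=1$ and $d=c=2$.
Then $B_c(\mu,\lambda)$ is the value $s_{\lambda/\mu}(1,1)$ of a skew Schur function, and the case $\bk=(2)$ reads
\[
\sum_{0<y<x\leq N+2}\biggl(\frac{x-y}{(x)_2(y)_2}\biggr)^2
=\sum_{\mu\subset\nu\subset(N,N)}\frac{s_{\mu}(1,1)\,s_{\nu/\mu}(1,1)\,s_{\nu}(1,1)}{(N-\mu_2+2)_2(N-\mu_1+1)_2(\nu_1+2)_2(\nu_2+1)_2}.
\]
For $N=1$, both sides equal $73/5184$.

The summand of $Z_N(\bk)$ does not depend on $N$, so $Z_N(\bk)$ is a plain truncation of a series.
The sum $Z_N^{\flat}(\bk)$ is a Riemann sum in which powers are replaced by quotients of gamma values, as in \cite{Y2}.
To describe the integral, suppose that $c=m\theta$ with a positive integer $m$, and put $\ell\coloneqq m(k-1)+1$.
For $x,y\in(0,1)^d$, write $x\prec y$ if $y_1>x_1>y_2>\cdots>y_d>x_d$, and set
\[
\Delta(x)\coloneqq\prod_{i<j}(x_i-x_j),\qquad\Lambda(x,y)\coloneqq\bigl(\Delta(x)\Delta(y)\bigr)^{1-\theta}\prod_{i,j=1}^d|x_i-y_j|^{\theta-1}.
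\]
This is the Dixon--Anderson kernel, known from the proof of Selberg's integral formula in \cite{Anderson}.
We define
\[
I(\bk)\coloneqq\int_{x^1\prec\cdots\prec x^{\ell}}\bigl(\Delta(x^1)\Delta(x^{\ell})\bigr)^{\theta}\prod_{h=1}^{\ell-1}\Lambda(x^h,x^{h+1})\prod_{l=1}^k\Omega_l(x^{m(l-1)+1})\,\mathrm{d}x^1\cdots\mathrm{d}x^{\ell},
\]
where $\Omega_l(x)\coloneqq\prod_j(1-x_j)^{-c}$ if $l\in J(\bk)$, and $\Omega_l(x)\coloneqq\prod_jx_j^{-c}$ otherwise.

\begin{theorem}[Integral expression and duality in $\RR$]\label{thm:real}
Suppose that $c/\theta$ is a positive integer and that $\bk$ is admissible.
Then $Z(\bk)\coloneqq\lim_{N\to\infty}Z_N(\bk)$ is finite, and
\[
Z(\bk)=C_kI(\bk)=Z(\bk^{\dagger}),\qquad C_k\coloneqq\prod_{j=1}^d\frac{\Gamma(\theta)^{2-\ell}}{\Gamma(j\theta)\Gamma(1+(j-1)\theta)}.
\]
If $c=\rho$ and $\theta=1/2$ $($resp.\ $\theta=1)$, then $Z(\bk)$ equals the real symmetric $($resp.\ Hermitian$)$ integral \eqref{eq:matrix} with $J=J(\bk)$, up to a positive factor depending only on $d$, $\theta$, and $k$.
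\end{theorem}
For rational $\theta$, the integrand of $I(\bk)$ is algebraic, so $I(\bk)$ is a period in the sense of \cite{KZ}.
Thus we obtain a new class of periods with the property asked for in \cite{MSW}.

For the second duality we take $c=\rho$ and define
\[
Z_N^{\star}(\bk)\coloneqq\sum_{\emp=\lambda^0\subset\lambda^1\subset\cdots\subset\lambda^r\subset R}V(\lambda^r)\prod_{i=1}^rB_{\rho}(\lambda^{i-1},\lambda^i)H_1(\lambda^i)^{k_i}.
\]
\begin{theorem}[Duality modulo $p$]\label{thm:modp}
Let $\theta$ be a positive integer, $p>2\rho$ a prime, and $N=p-2\rho$.
Then $Z_N^{\star}(\bk)$ is $p$-integral for every index $\bk$, and
\[
Z_N^{\star}(\bk)\equiv(-1)^dZ_N^{\star}(\bk^{\vee})\pmod{p}.
\]
\end{theorem}
For $d=1$, we have $Z^{\star}_{p-2}(\bk)=\sum_{0<m_1\leq\cdots\leq m_r<p}m_1^{-k_1}\cdots m_r^{-k_r}$, and this is Hoffman's duality \cite[Theorem~4.6]{Hoffman}.

We now state the identity from which these theorems follow.
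Let $P_{\lambda}(x;q,t)$ be the monic Macdonald functions, and define $M_{a,b}(\mu,\lambda)\in\mathbb{Q}(q,t)[a,b]$ by
\begin{equation}\label{eq:M}
P_{\mu}(x;q,t)\exp\Biggl(\sum_{j\geq1}\frac{a^j-b^j}{j(1-q^j)}\sum_ix_i^j\Biggr)=\sum_{\lambda\supset\mu}M_{a,b}(\mu,\lambda)P_{\lambda}(x;q,t).
\end{equation}
The exponential equals $\prod_i\prod_{j\geq0}(1-bq^jx_i)/(1-aq^jx_i)$.
We set $E\coloneqq M_{1,0}$.
For a box $s=(i,j)$ in row $i$ and column $j$, we set $\chi(s)\coloneqq q^{j-1}t^{1-i}$.

Fix partitions $\alpha\subset\beta$, indeterminates $a_l,b_l$ for $l\in[n]$, and a decomposition $[n]=X\sqcup Y$.
We also regard the decomposition as a word of length $n$ in the letters $X$ and $Y$.
Put
\[
\bigl(F_l(s),G_l(s)\bigr)\coloneqq\begin{cases}\bigl(a_l-\chi(s),\ b_l-\chi(s)\bigr)&\text{if }l\in X,\\ \bigl(b_l-\chi(s)^{-1},\ a_l-\chi(s)^{-1}\bigr)&\text{if }l\in Y,\end{cases}
\]
and
\[
W_l(\mu,\lambda)\coloneqq M_{a_l,b_l}(\mu,\lambda)\prod_{s\in\mu/\alpha}G_l(s)\prod_{s\in\beta/\lambda}F_l(s).
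\]
A \emph{chain} $\bla$ is a sequence of partitions $\alpha\subset\lambda^0\subset\cdots\subset\lambda^n\subset\beta$.
Its weight is
\[
W(\bla)\coloneqq E(\alpha,\lambda^0)\,E(\lambda^n,\beta)\prod_{l=1}^nW_l(\lambda^{l-1},\lambda^l).
\]
We call $\bla$ a \emph{$Y$-chain} if $\lambda^0=\alpha$ and $\lambda^l=\lambda^{l-1}$ for all $l\in X$.
We call it an \emph{$X$-chain} if $\lambda^n=\beta$ and $\lambda^l=\lambda^{l-1}$ for all $l\in Y$.

\begin{theorem}\label{thm:main}
For all partitions $\alpha\subset\beta$ and every decomposition $[n]=X\sqcup Y$, we have
\[
\sum_{\bla\colon Y\text{-chain}}W(\bla)=\sum_{\bla\colon X\text{-chain}}W(\bla).
\]
\end{theorem}
From this point of view, the series and the Riemann sum are sums of the same function $W$, taken over chains that grow at complementary sets of steps.

We derive Theorems~\ref{thm:rank}, \ref{thm:real}, and \ref{thm:modp} in Sections~\ref{sec:rank}, \ref{sec:real}, and \ref{sec:modp}, respectively.
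In Section~\ref{sec:schur}, we derive a formula containing those of \cite{HMS,Y1,Ts,FLY}.
Theorem~\ref{thm:main} itself is proved in Section~\ref{sec:proof}.
In Section~\ref{sec:sharp}, we show that diagonal constancy cannot be dropped from the Schur version.

\begin{remark}
Our transport relations (Lemma~\ref{lem:transport}) are not new.
They are limiting cases of Rains's skew $q$-Pfaff--Saalsch\"utz summation \cite[Corollary~4.9]{Rains}, and they are closely related to the five-term relation of Garsia--Mellit~\cite{GM}.
We include a short proof.
Iterating a summation of this kind is the idea of the Bailey chain; see \cite{Andrews}, and \cite{Coskun} for a version indexed by partitions.
A Jack multiple zeta function has recently been introduced by Nakasuji--Takeda~\cite{NT}; we have not compared it with $Z(\bk)$.
\end{remark}

\section{Deriving the discretization in rank $d$}\label{sec:rank}
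We write $[x]_{\lambda}\coloneqq\prod_{(i,j)\in\lambda}(x+j-1-\theta(i-1))$, so that $[x]_{\lambda}=\Gamma_{\lambda}(x)/\Gamma_{\emp}(x)$ for $x\geq\rho$.
The map $(i,j)\mapsto(d+1-i,N+1-j)$ sends $\nu$ onto $R/\nu^*$, and therefore
\begin{equation}\label{eq:reflect}
(-1)^{|\nu|}[-N-x]_{\nu}=\frac{[\rho+x]_R}{[\rho+x]_{\nu^*}}\qquad(\nu\subset R,\ x\geq0).
\end{equation}

We use three standard facts on the Jack polynomials $P_{\lambda}=P_{\lambda}^{(1/\theta)}(x_1,\dots,x_d)$; see \cite[VI, \S10]{Mac}.
The first is the binomial theorem
\begin{equation}\label{eq:start}
B_u(\emp,\lambda)=U(\lambda)\frac{[u]_{\lambda}}{[\rho]_{\lambda}}.
\end{equation}
The second is that the $P_{\lambda}$ are orthogonal for the probability measure on the torus $|x_1|=\cdots=|x_d|=1$ with density proportional to $\prod_{i<j}|x_i-x_j|^{2\theta}$, and that $\langle P_{\lambda},P_{\lambda}\rangle=V(\lambda)/U(\lambda)$.
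The third is that $P_R=(x_1\cdots x_d)^N$ and $P_R(x)P_{\lambda}(x^{-1})=P_{\lambda^*}(x)$.

The last fact gives $\langle P_{\lambda}f,P_R\rangle=\langle f,P_{\lambda^*}\rangle$ for every symmetric polynomial $f$.
Since $U$ and $V$ are invariant under $\lambda\mapsto\lambda^*$, we obtain
\begin{equation}\label{eq:end}
B_u(\lambda,R)=B_u(\emp,\lambda^*)\frac{V(\lambda)}{U(\lambda)}=V(\lambda)\frac{[u]_{\lambda^*}}{[\rho]_{\lambda^*}}.
\end{equation}
In particular, $B_{\rho}(\emp,\lambda)=U(\lambda)$ and $B_{\rho}(\lambda,R)=V(\lambda)$.

\begin{lemma}\label{lem:jack}
Let $\alpha=\emp$ and $\beta=R$.
For real numbers $u_l,v_l$ with $[v_l]_R\neq0$ $(l\in[n])$, put
\[
w(\bla)\coloneqq\prod_{l=1}^nB_{v_l-u_l}(\lambda^{l-1},\lambda^l)\frac{[u_l]_{\lambda^{l-1}}}{[v_l]_{\lambda^l}}.
\]
Then we have
\begin{equation}\label{eq:jack}
\sum_{\bla\colon Y\text{-chain}}[-N]_{\lambda^n}V(\lambda^n)\,w(\bla)=\sum_{\bla\colon X\text{-chain}}\frac{[\rho]_R}{[\rho]_{\lambda^0}}U(\lambda^0)\,w(\bla).
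\end{equation}
\end{lemma}
\begin{proof}
In Theorem~\ref{thm:main}, set $t=q^{\theta}$.
Take $(a_l,b_l)=(q^{-v_l},q^{-u_l})$ for $l\in X$ and $(a_l,b_l)=(q^{u_l},q^{v_l})$ for $l\in Y$.
As $q\to1$, Macdonald functions tend to Jack functions, so \eqref{eq:M} gives $M_{a_l,b_l}\to B_{v_l-u_l}$ and
\[
(1-q)^{|\lambda/\mu|}E(\mu,\lambda)\to B_{\infty}(\mu,\lambda)\coloneqq\lim_{u\to\infty}u^{-|\lambda/\mu|}B_u(\mu,\lambda).
\]
For $s=(i,j)$, we also have
\[
\frac{F_l(s)}{1-q}\to\pm(v_l+j-1-\theta(i-1)),\qquad\frac{G_l(s)}{1-q}\to\pm(u_l+j-1-\theta(i-1)),
\]
with the sign $+$ for $l\in X$ and $-$ for $l\in Y$.

In $W(\bla)$, a box of $\lambda^l/\lambda^{l-1}$ carries one factor $F_{l'}$ or $G_{l'}$ for each $l'\neq l$.
A box of $\lambda^0$ or of $R/\lambda^n$ carries one for every $l'\in[n]$.
Divide the identity by $(-1)^{Nd\cdot\#Y}(1-q)^{(n-1)Nd}\prod_l[v_l]_R$ and let $q\to1$.
This gives
\[
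\sum_{\bla\colon Y\text{-chain}}(-1)^{|\lambda^n|}B_{\infty}(\lambda^n,R)\,w(\bla)=\sum_{\bla\colon X\text{-chain}}B_{\infty}(\emp,\lambda^0)\,w(\bla).
\]
By \eqref{eq:start}, we have $B_{\infty}(\emp,\lambda)=U(\lambda)/[\rho]_{\lambda}$.
By \eqref{eq:end} and \eqref{eq:reflect}, we have $(-1)^{|\lambda|}B_{\infty}(\lambda,R)=[-N]_{\lambda}V(\lambda)/[\rho]_R$.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:rank}$ using Theorem~$\ref{thm:main}$]
Put $A_i\coloneqq\rho+(i-1)c$ and $A'_i\coloneqq-N-(r-i)c$.
By the definitions and \eqref{eq:reflect},
\[
\frac{[A_i]_{\lambda}}{[A_{i+1}]_{\lambda}}=\frac{H_i(\lambda)}{H_i(\emp)},\qquad
\frac{[A_{r+1}]_{\lambda}}{[A_r+\rho]_{\lambda}}=\frac{K_r(\lambda)}{K_r(\emp)},\qquad
\frac{[A'_{i-1}]_{\lambda}}{[A'_i]_{\lambda}}=\frac{H_{r+1-i}(\lambda^*)}{H_{r+1-i}(R)}.
\]
We apply Lemma~\ref{lem:jack} to the word $YX^{k_1}\cdots YX^{k_r}$.
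The $i$th letter $Y$ receives $(u,v)=(A'_{i-1},A'_i)$.
The letters of $X^{k_i}$ receive $(A_i,A_{i+1})$, except that the last letter of the word receives $(A_r,A_r+\rho)$.
All factors of $[v_l]_R$ are negative for $l\in Y$ and positive for $l\in X$, so the lemma applies.
Set $C\coloneqq K_r(\emp)\prod_iH_i(\emp)^{k_i}$.

For a $Y$-chain, the quotients $[u_l]/[v_l]$ with $l\in Y$ telescope to $1/[-N]_{\lambda^n}$.
Those with $l\in X$ give the factors $H_i^{k_i}$ and $K_r$ of $Z_N(\bk)$, divided by $C$.
Hence the left-hand side of \eqref{eq:jack} is $Z_N(\bk)/C$.

For an $X$-chain, let $\nu^l$ be the partition just before the $l$th letter $X$, so that $\nu^1=\lambda^0$.
We collect the symbols $[\,\cdot\,]_{\nu^l}$, writing $i=\#(J(\bk)\cap[l])$.
If $l\notin J(\bk)$, they give $[A_i]_{\nu^l}/[A_{i+1}]_{\nu^l}=\omega_l(\nu^l)/H_i(\emp)$.
If $l\in J(\bk)$, two symbols $[A_i]_{\nu^l}$ cancel, and there remains $[A'_{i-1}]_{\nu^l}/[A'_i]_{\nu^l}=\omega_l(\nu^l)/H_{r+1-i}(R)$.
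The last letter also contributes $B_{\rho}(\nu^k,R)/[A_r+\rho]_R=V(\nu^k)/[A_r+\rho]_R$.
Since
\[
\frac{[\rho]_R}{[A_r+\rho]_R}=\frac{K_r(R)}{K_r(\emp)}\prod_{i=1}^r\frac{H_i(R)}{H_i(\emp)},
\]
the right-hand side of \eqref{eq:jack} is $Z_N^{\flat}(\bk)/C$.
\end{proof}

\section{Deriving the duality in $\RR$}\label{sec:real}
In this section, $c=m\theta$ with a positive integer $m$.
We recall the Pieri formula \cite[VI, (6.24) and \S6, Example~2]{Mac} for partitions with at most $d$ rows.
The coefficient $B_{\theta}(\mu,\lambda)$ vanishes unless $\lambda_1\geq\mu_1\geq\lambda_2\geq\cdots\geq\lambda_d\geq\mu_d$.
In that case, with $\gamma(z)\coloneqq\Gamma(z+\theta)/\Gamma(z+1)$,
\begin{equation}\label{eq:pieri}
B_{\theta}(\mu,\lambda)=\prod_{i\leq j\leq d}\frac{\gamma(\lambda_i-\mu_j+\theta(j-i))}{\gamma(\lambda_i-\lambda_j+\theta(j-i))}\prod_{i<j\leq d}\frac{\gamma(\mu_i-\lambda_j+\theta(j-i-1))}{\gamma(\mu_i-\mu_j+\theta(j-i-1))}.
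\end{equation}
In particular, $B_c=B_{\theta}^m$ has non-negative entries.

\begin{lemma}\label{lem:limit}
For every index $\bk$, we have $\lim_{N\to\infty}Z_N^{\flat}(\bk)=C_kI(\bk)$ in $(0,\infty]$.
\end{lemma}
\begin{proof}
Let $\cD\subset(0,1)^{d\ell}$ be the domain of $I(\bk)$, and let $f$ be its integrand.
By $B_c=B_{\theta}^m$, we can write $Z_N^{\flat}(\bk)=\sum_{\xi}f_N(\xi)$, where $\xi$ runs over the integer points of $N\overline{\cD}$.
Up to a constant, $f_N(\xi)$ is a product of a fixed number of quotients $\Gamma(z+\sigma)/\Gamma(z+\sigma')$.
Here $\sigma,\sigma'>0$ are constants, and $z$ is a difference of two of the numbers $0$, $N$, and the coordinates of $\xi$ that is non-negative on all of $N\overline{\cD}$.

Such a quotient is asymptotic to $z^{\sigma-\sigma'}$ as $z\to\infty$.
Thus, for $\mu=Nx$ and $\lambda=Ny$, the factors behave as follows when all the differences $z$ are of order $N$:
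\begin{gather*}
U(\mu)\sim\frac{N^{d(\rho-1)/2}\Delta(x)^{\theta}}{\prod_j\Gamma(1+(j-1)\theta)},\qquad
V(\mu)\sim N^{d(\rho-1)/2}\Delta(x)^{\theta}\prod_j\frac{\Gamma(\theta)}{\Gamma(j\theta)},\\
B_{\theta}(\mu,\lambda)\sim\frac{N^{d(\theta-1)}}{\Gamma(\theta)^d}\Lambda(x,y),\qquad
\omega_l(\mu)\sim N^{-dc}\Omega_l(x),\qquad K_r(R)\sim N^{d(c-\rho)}.
\end{gather*}
It follows that $f_N(\xi)\sim C_kN^{-d\ell}f(\xi/N)$, uniformly for $\xi/N$ in any compact subset of $\cD$.
This proves the lemma if $I(\bk)=\infty$.

Suppose that $I(\bk)<\infty$.
Fix an open ball $Q$ whose closure lies in $\cD$.
The sets $Q_{\xi}\coloneqq(\xi+Q)/(N+1)$ are disjoint subsets of $\cD$.
On $Q_{\xi}$, the difference corresponding to $z$ is comparable to $(1+z)/N$, uniformly in $\xi$ and $N$.
Since $\Gamma(z+\sigma)/\Gamma(z+\sigma')\ll(1+z)^{\sigma-\sigma'}$ for all $z\geq0$, we get $f_N(\xi)\ll\int_{Q_{\xi}}f$ for every $\xi$.

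Hence, for large $N$, the points with $\xi/N$ within distance $\varepsilon$ of $\partial\cD$ contribute at most a constant times the integral of $f$ over the points of $\cD$ within distance $2\varepsilon$ of $\partial\cD$.
This integral tends to $0$ with $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:real}$ using Theorem~$\ref{thm:rank}$]
By Theorem~\ref{thm:rank} and Lemma~\ref{lem:limit}, we have $Z(\bk)=C_kI(\bk)$ in $(0,\infty]$.
The substitution $x^h_j\mapsto1-x^{\ell+1-h}_{d+1-j}$ turns $I(\bk)$ into $I(\bk^{\dagger})$.
Hence $Z(\bk)=Z(\bk^{\dagger})$.

Next we prove finiteness.
Since $\Gamma(y)/\Gamma(y+c)$ decreases for $y>0$, we have $H_i(\lambda)\leq H_i(\emp)$.
Together with the duality, this gives
\[
Z(\bk)\ll Z(\underbrace{1,\dots,1}_{r-1},2)=Z(r+1)\ll Z(2)=\sum_{\lambda}U(\lambda)V(\lambda)\frac{[c]_{\lambda}}{[\rho]_{\lambda}}K_1(\lambda)H_1(\lambda)^2.
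\]
Put $\|\lambda\|\coloneqq\prod_{j=1}^d(1+\lambda_j)$.
From $1+\lambda_i-\lambda_j\leq(1+\lambda_i)(1+\lambda_j)$ we get $U(\lambda)V(\lambda)\ll\|\lambda\|^{2\rho-2}$.
Both $[c]_{\lambda}/[\rho]_{\lambda}$ and $K_1(\lambda)$ are $O(\|\lambda\|^{c-\rho})$, and $H_1(\lambda)\ll\|\lambda\|^{-c}$.
The summand is therefore $O(\|\lambda\|^{-2})$, and the series converges.

Finally, let $\mathbb{F}=\RR$ and $\theta=1/2$, or $\mathbb{F}=\CC$ and $\theta=1$.
Let $c=\rho$, so that $m=d+1$ or $m=d$, respectively.
We use two classical facts on self-adjoint matrices over $\mathbb{F}$ (see \cite[Chapters~1 and~3]{Forrester}).
Under Lebesgue measure, the eigenvalues $x$ have density proportional to $\Delta(x)^{2\theta}$.
The image of Lebesgue measure on $(\mathbb{F}^d)^m$ under $(v_1,\dots,v_m)\mapsto\sum_hv_hv_h^*$ is proportional to $\det(T)^{m\theta-\rho}\,\mathrm{d}T$ on $T>0$, which here is $\mathrm{d}T$.
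So in \eqref{eq:matrix} we may replace each increment $T_{l+1}-T_l$ by $m$ successive increments $vv^*$.

Let $T$ have eigenvalues $x_1>\cdots>x_d$.
Let $w_i$ be the squared absolute values of the coordinates of $v$ in an orthonormal eigenbasis of $T$.
Their density is proportional to $\prod_iw_i^{\theta-1}$.
The eigenvalues $y$ of $T+vv^*$ are the roots of $\sum_iw_i/(y-x_i)=1$.
Thus $w\in(0,\infty)^d$ corresponds bijectively to $y$ with $y_1>x_1>\cdots>y_d>x_d$, and
\[
w_i=\frac{\prod_j|y_j-x_i|}{\prod_{j\neq i}|x_j-x_i|}.
\]
By Cauchy's determinant, $|\det(\partial w_i/\partial y_j)|=\Delta(y)/\Delta(x)$.
Hence $y$ has density proportional to $\Lambda(x,y)(\Delta(y)/\Delta(x))^{\theta}$, with a constant independent of $T$.
Multiplying these $\ell-1$ densities by $\Delta(x^1)^{2\theta}$ and by the determinant factors in \eqref{eq:matrix}, we obtain the integrand of $I(\bk)$.
\end{proof}

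\section{Deriving the duality modulo $p$}\label{sec:modp}
\begin{proof}[Proof of Theorem~$\ref{thm:modp}$ using Theorem~$\ref{thm:main}$]
We apply Lemma~\ref{lem:jack} with $n=k+1$, $Y=J(\bk)$, and $(u_l,v_l)=(\rho,2\rho)$ for all $l$.
Then
\[
w(\bla)=\frac{[\rho]_{\lambda^0}}{[2\rho]_{\lambda^{k+1}}}\prod_{l=1}^{k+1}B_{\rho}(\lambda^{l-1},\lambda^l)\prod_{l=1}^k\frac{H_1(\lambda^l)}{H_1(\emp)}.
\]
A $Y$-chain has $\lambda^{k+1}=\lambda^k$.
An $X$-chain has $\lambda^0=\lambda^1$, so $U(\lambda^0)=B_{\rho}(\emp,\lambda^1)$, and its last step gives $B_{\rho}(\lambda^k,R)=V(\lambda^k)$.
Since $\{1\}\cup(X\cap[k])=J(\bk^{\vee})$, the identity \eqref{eq:jack} becomes
\begin{equation}\label{eq:hoffman}
Z_N^{\star}(\bk^{\vee})=\frac{[2\rho]_R}{[\rho]_R}\sum_{\emp=\lambda^0\subset\cdots\subset\lambda^r\subset R}\frac{[-N]_{\lambda^r}}{[2\rho]_{\lambda^r}}V(\lambda^r)\prod_{i=1}^rB_{\rho}(\lambda^{i-1},\lambda^i)H_1(\lambda^i)^{k_i}.
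\end{equation}

Now let $\theta$ be a positive integer and $p=N+2\rho$.
For $\lambda\subset R$, the numbers $[\rho]_{\lambda}$, $[2\rho]_{\lambda}$, and $H_1(\lambda)^{-1}$ are products of positive integers less than $p$.
By the Pieri formula for elementary symmetric functions \cite[VI, (6.23), (6.24)]{Mac}, $B_{-1}(\mu,\lambda)$ vanishes unless $\lambda/\mu$ is a vertical strip, in which case it equals
\[
(-1)^{|\lambda/\mu|}\prod_{\substack{i<j\\ \lambda_i=\mu_i,\ \lambda_j>\mu_j}}\frac{(\mu_i-\mu_j+\theta(j-i-1))(\lambda_i-\lambda_j+\theta(j-i+1))}{(\mu_i-\mu_j+\theta(j-i))(\lambda_i-\lambda_j+\theta(j-i))}.
\]
For partitions contained in $R$, each factor of the denominator lies in $[N+\rho-1]$.
So $B_{-1}$, restricted to these partitions, is a unitriangular $p$-integral matrix.
The same is then true of $B_{\rho}=(B_{-1})^{-\rho}$, and $V(\lambda)=B_{\rho}(\lambda,R)$ is $p$-integral.

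We can therefore reduce \eqref{eq:hoffman} modulo $p$ term by term.
We have $[-N]_{\lambda}\equiv[2\rho]_{\lambda}$, and \eqref{eq:reflect} gives $[2\rho]_R\equiv[-N]_R=(-1)^{Nd}[\rho]_R$.
Since $N$ is odd, the theorem follows.
\end{proof}

\section{Deriving the formulas of Schur type}\label{sec:schur}
We describe a skew diagram by numbering its non-empty columns $i$ from right to left, and its diagonals $p$ from the upper right to the lower left.
Column $i$ occupies the diagonals $s_i\leq p\leq e_i$, and both $(s_i)$ and $(e_i)$ are strictly increasing.

Following \cite{FLY}, we allow periodic diagrams.
Let $g$ and $L$ be positive integers, and let $(s_i)_{i\in\ZZ}$ and $(e_i)_{i\in\ZZ}$ be strictly increasing sequences of integers with $s_i\leq e_i$, $s_{i+g}=s_i+L$, and $e_{i+g}=e_i+L$.
We set
\[
D\coloneqq\{(i,p)\in\ZZ^2\mid s_i\leq p\leq e_i\},\qquad D_0\coloneqq\{(i,p)\in D\mid 0\leq p<L\}.
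\]
An ordinary skew diagram is covered by repeating it with a large period $L$.

Let $N$ be a positive integer, and let $(k_p)_{p\in\ZZ}$ be an $L$-periodic sequence of positive integers.
Consider arrays $(m_{i,p})$ and $(n_{i,p,h})$ with entries in $[N-1]$, where $(i,p)\in D$ and $h\in[k_p]$, that are invariant under $(i,p)\mapsto(i+g,p+L)$.
We impose the conditions
\begin{equation}\label{eq:ssyt}
m_{i,p}<m_{i,p+1},\qquad m_{i+1,p+1}\leq m_{i,p}
\end{equation}
and
\begin{equation}\label{eq:flat}
\begin{aligned}
n_{i,p,h}&\leq n_{i,p,h+1},&\qquad n_{i+1,p,h+1}&<n_{i,p,h},\\
n_{i,p,k_p}&<n_{i,p+1,1},& n_{i+1,p+1,1}&\leq n_{i,p,k_p}
\end{aligned}
\end{equation}
whenever both entries exist.
Thus $(m_{i,p})$ is a semi-standard tableau, and \eqref{eq:flat} is the range used in \cite{Y1,FLY}.
We write $\langle z\rangle_m\coloneqq\prod_{j=1}^m(1-zq^{-j})$ and $(q;q)_m\coloneqq\prod_{j=1}^m(1-q^j)$.

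\begin{theorem}\label{thm:schur}
Let $(z_p)_{p\in\ZZ}$ be $L$-periodic, with $z_{e_i+1}=q^N$ for all $i$ and with the other $z_p$ indeterminates.
Then we have
\[
\sum_{\eqref{eq:ssyt}}\ \prod_{(i,p)\in D_0}\frac{q^{(k_p-1)m_{i,p}}}{(1-q^{m_{i,p}})^{k_p}}\frac{\langle z_{p+1}\rangle_{m_{i,p}}}{\langle z_p\rangle_{m_{i,p}}}
=\sum_{\eqref{eq:flat}}\ \prod_{(i,p)\in D_0}\frac{1}{1-z_pq^{-n_{i,p,1}}}\prod_{h=2}^{k_p}\frac{q^{n_{i,p,h}}}{1-q^{n_{i,p,h}}}.
\]
\end{theorem}
For an ordinary diagram with all $z_p=q^N$, this is the $q$-analogue in \cite[Theorem~1.5]{Ts}.
With all $z_p=q^N$, multiplying by a power of $1-q$ and letting $q\to1$ gives \cite[Theorem~3.6]{Y1} and \cite[Main Theorem~1]{FLY}.
For a single column and $z_p=q^{Nx_p}$, the same limit gives \cite[Theorem~1.2]{HMS}.

We first prepare a variant of Theorem~\ref{thm:main}.
We call $\lambda^{l-1}\subset\lambda^l$ step $l$ of a chain, and we call $\alpha\subset\lambda^0$ and $\lambda^n\subset\beta$ steps $0$ and $n+1$.
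\begin{lemma}\label{lem:flag}
Let $t=q$.
For each row $i$ of $\beta/\alpha$, let $f_i\in X\cup\{0\}$ and $f'_i\in Y\cup\{n+1\}$ satisfy $f_i<f'_i$, and suppose that no element of $[n]$ is used twice.
For each non-empty row $i$, suppose that $G_{f_i}$ vanishes at its first box if $f_i\neq0$, and that $F_{f'_i}$ vanishes at its last box if $f'_i\neq n+1$.
Then Theorem~$\ref{thm:main}$ remains true after the following two changes.
Row $i$ may grow only at the steps $l$ with $f_i\leq l\leq f'_i$, and its boxes carry the factors $F_l$, $G_l$ only for these $l$.
\end{lemma}
\begin{proof}
We begin with independent $q$ and $t$.
Choose $b_{f_i}$ and $b_{f'_i}$ so that the stated factors vanish, and keep all other parameters indeterminate.
If row $i$ grows before step $f_i$ or after step $f'_i$, then $W(\bla)$ contains one of these factors and is $0$.

For every other chain, the factors to be omitted at a box $s$ of row $i$ are $\prod_{l<f_i}F_l(s)\prod_{l>f'_i}G_l(s)$.
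This product does not depend on the chain.
It is non-zero, because $\chi$ is injective and so only the prescribed factors vanish.
We cancel these products.
The resulting identity is polynomial in the remaining parameters, with coefficients regular at $t=q$, so we may specialize it.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:schur}$ using Theorem~$\ref{thm:main}$]
As in \cite{FLY}, we write both sides as traces.
Let $\bx$ and $\by$ be strictly decreasing tuples in $[N-1]$, indexed by the columns meeting the diagonals $0$ and $L$, respectively.
We identify these two index sets by $i\mapsto i+g$.
Let $S(\bx,\by)$ be the sum of the left-hand summand over the arrays on the diagonals $0\leq p\leq L$ that satisfy \eqref{eq:ssyt}, $m_{i,0}=x_i$, and $m_{i,L}=y_i$.
Define $S^{\flat}(\bx,\by)$ likewise from the right-hand side, with $n_{i,0,1}=x_i$ and $n_{i,L,1}=y_i$, using only $h=1$ on the diagonal $L$.
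The conditions \eqref{eq:ssyt} and \eqref{eq:flat} force $m_{i,p}$ and $n_{i,p,1}$ to decrease strictly in $i$.
Hence the two sides of the theorem are the traces of $S$ and $S^{\flat}$, and it suffices to show that these matrices are conjugate.

Renumber the columns so that those with $s_i\leq L$ and $e_i\geq0$ are $i=1,2,\dots$.
For these $i$, set
\[
\alpha_i\coloneqq i+L+\begin{cases}x_i&\text{if }s_i\leq0,\\ 1-s_i&\text{if }s_i>0,\end{cases}\qquad
\beta_i\coloneqq i+L+\begin{cases}y_i-L&\text{if }e_i\geq L,\\ N-e_i-1&\text{if }e_i<L.\end{cases}
\]
These are partitions.
Suppose first that $\alpha\subset\beta$.

We take $t=q$ and the word $X^{k_0}Y_1X^{k_1}Y_2\cdots X^{k_{L-1}}Y_L$, where each $Y_p$ is a letter $Y$.
We call $X^{k_p}$ the group $p$.
Let $a_l=q^{L-p}$ in the group $p$, let $a_l=q^{p-L-1}/z_p$ at $Y_p$, and let $b_l=qa_l$ throughout.
By the Pieri rule for Schur functions, $M_{a,qa}(\mu,\lambda)$ is $a^{|\lambda/\mu|}$ for a horizontal strip and $0$ otherwise.
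Also, $E(\mu,\lambda)=s_{\lambda/\mu}(1,q,q^2,\dots)$ is invariant under translation of $\lambda/\mu$.

Define the \emph{$p$-position} of a box $(i,j)$, and of row $i$ when it has length $j$, to be $j-i-L+p$.
At a box of $p$-position $w$, we have
\[
a_l^{-1}(F_l,G_l)=\begin{cases}\bigl(1-q^w,\ q(1-q^{w-1})\bigr)&\text{in the group }p,\\ \bigl(q(1-z_pq^{-w}),\ 1-z_pq^{1-w}\bigr)&\text{at }Y_p.\end{cases}
\]
If $s_i>0$, let $f_i$ be the last letter of the group $s_i-1$; the first box of row $i$ has $(s_i-1)$-position $1$.
If $e_i<L$, let $f'_i$ be the letter $Y_{e_i+1}$; the last box of row $i$ has $(e_i+1)$-position $N$.
In the remaining cases, let $f_i=0$ and $f'_i=n+1$, respectively.
Then Lemma~\ref{lem:flag} applies.

Suppose that a letter $l$ with $f_i\leq l\leq f'_i$ moves row $i$ from $p$-position $w$ to $w'$.
Up to a non-zero factor independent of the chain, the contribution of this row to $W_l$ is
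\begin{equation}\label{eq:row}
\frac{q^w(q;q)_{w-1}}{(q;q)_{w'}}\quad\text{in the group }p,\qquad
\frac{\langle z_p\rangle_{w-1}}{q^{w'}\langle z_p\rangle_{w'}}\quad\text{at }Y_p.
\end{equation}
Here the numerator of the first expression is omitted if $l=f_i$, where $w=0$.
The denominator of the second is omitted if $l=f'_i$, where $w'=N$.

For a $Y$-chain, let $m_{i,p}$ be the $p$-position of row $i$ after $Y_p$, and let $m_{i,0}=x_i$.
For an $X$-chain, let $n_{i,p,h}$ be the $p$-position of row $i$ before the $h$th letter of the group $p$, and let $n_{i,L,1}=y_i$.
A step $\mu\subset\lambda$ is a horizontal strip exactly when $\lambda_{i+1}\leq\mu_i\leq\lambda_i$ for all $i$.
The first inequality is automatic if row $i+1$ is still required to be $\alpha_{i+1}$, or if row $i$ is already required to be $\beta_i$.
The other inequalities are precisely \eqref{eq:ssyt} or \eqref{eq:flat}, together with the condition that the entries lie in $[N-1]$.

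We now multiply the factors \eqref{eq:row}.
Put
\[
\varphi(\bx)\coloneqq\prod_i\frac{q^{-x_i}}{\langle z_0\rangle_{x_i}},\qquad\psi(\bx)\coloneqq\prod_iq^{x_i}(1-z_0q^{-x_i})(q;q)_{x_i-1}.
\]
In a $Y$-chain, for $(i,p)\in D$, each letter of the group $p$ gives $q^{m_{i,p}}/(1-q^{m_{i,p}})$, and at $Y_{p+1}$ we have $w-1=m_{i,p}$.
So the product is the summand of $S(\bx,\by')$ times $\varphi(\by')/\varphi(\bx)$, where $y'_i=m_{i,L}$.

In an $X$-chain, the letter $Y_p$ gives $q^{-n_{i,p,1}}/(1-z_pq^{-n_{i,p,1}})$, and the group $p$ gives
\[
\frac{q^{n_{i,p,1}}(q;q)_{n_{i,p,1}-1}}{(q;q)_{n_{i,p+1,1}-1}}\prod_{h=2}^{k_p}\frac{q^{n_{i,p,h}}}{1-q^{n_{i,p,h}}},
\]
where $n_{i,e_i+1,1}\coloneqq N$.
The letters $f_i$ and $f'_i$, when they lie in $[n]$, give $1/(q;q)_{n_{i,s_i,1}-1}$ and $\langle q^N\rangle_{N-1}=(q;q)_{N-1}$.
So the product is the summand of $S^{\flat}(\bx',\by)$ times $\psi(\bx')/\psi(\by)$, where $x'_i=n_{i,0,1}$.

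Write $E(\bx,\by)$ for the value of $E$ on the skew diagram with rows $x_i+i<j\leq y_i+i$, understood as $0$ unless $x_i\leq y_i$ for all $i$.
Lemma~\ref{lem:flag} now reads
\[
\sum_{\by'}S(\bx,\by')\,\varphi(\by')E(\by',\by)\psi(\by)=\sum_{\bx'}\varphi(\bx)E(\bx,\bx')\psi(\bx')\,S^{\flat}(\bx',\by).
\]
This also holds if $\alpha\not\subset\beta$, since there are then no chains and both sides vanish.
The matrix $\bigl(\varphi(\bx)E(\bx,\by)\psi(\by)\bigr)$ is triangular with non-zero diagonal entries.
Hence $S$ and $S^{\flat}$ are conjugate.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We use the connected sum method of Seki--Yamamoto~\cite{SY}, with $E$ as the connector.
All matrices below are triangular with respect to inclusion of partitions.
By \eqref{eq:M}, we have $M_{a,b}M_{b,b'}=M_{a,b'}$, and $M_{a,b}(\mu,\nu)$ is homogeneous of degree $|\nu/\mu|$ in $(a,b)$.
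We set
\[
E_a(\mu,\nu)\coloneqq E(\mu,\nu)\prod_{s\in\nu/\mu}(a-\chi(s)),\qquad\oE_a(\mu,\nu)\coloneqq E(\mu,\nu)\prod_{s\in\nu/\mu}(a-\chi(s)^{-1}).
\]
\begin{lemma}[{cf.\ Rains~\cite[Corollary~4.9]{Rains}}]\label{lem:transport}
We have
\begin{align}
E_a&=E_bM_{a,b},\label{eq:T1}\\
\oE_a&=M_{a,b}\oE_b.\label{eq:T2}
\end{align}
\end{lemma}
\begin{proof}
We first prove \eqref{eq:T2} for $a=qb$.
We may work in $d$ variables, with $d$ arbitrary, and with partitions having at most $d$ rows.
Let $T_I$ be the substitution $x_i\mapsto qx_i$ $(i\in I)$, and set
\[
A_I\coloneqq(-bt^{1-d})^{\#I}\,t^{\binom{\#I}{2}}\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}.
\]
By \cite[VI, (3.4) and (4.15)]{Mac}, $P_{\lambda}$ is an eigenfunction of $\sum_{I\subset[d]}A_IT_I$ with eigenvalue $\varepsilon_{\lambda}\coloneqq\prod_{i=1}^d(1-bq^{\lambda_i}t^{1-i})$.
Let $\varepsilon$ be the diagonal matrix with these entries.
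The matrix $E$ describes multiplication by $\Pi\coloneqq\prod_i\prod_{j\geq0}(1-q^jx_i)^{-1}$, and $T_I\Pi=\Pi\prod_{i\in I}(1-x_i)$.
Hence $\Theta\coloneqq E\varepsilon E^{-1}$ satisfies
\begin{equation}\label{eq:operator}
\sum_{I\subset[d]}A_I\prod_{i\in I}(1-x_i)\cdot T_IP_{\mu}=\sum_{\nu\supset\mu}\Theta(\mu,\nu)P_{\nu}.
\end{equation}
(Operators of this kind appear in the work of Kirillov--Noumi~\cite{KN}.)

The entry $\Theta(\mu,\nu)$ is a polynomial in $b$ of degree at most $d$.
It is divisible by $b^{|\nu/\mu|}$, because the coefficient of $b^j$ on the left-hand side of \eqref{eq:operator} has degree at most $|\mu|+j$ in $x$.
It is also divisible by $\prod_{i\colon\nu_i=\mu_i}(1-bq^{\mu_i}t^{1-i})$, which divides $\varepsilon_{\kappa}$ whenever $\mu\subset\kappa\subset\nu$.
The degrees of these two coprime divisors add up to at least $d$, with equality exactly when $\nu/\mu$ is a vertical strip.
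The term $I=[d]$ shows that the coefficient of $b^d$ is $M_{q,1}(\mu,\nu)\prod_{i=1}^d(-q^{\mu_i}t^{1-i})$.
Therefore
\begin{equation}\label{eq:theta}
\Theta(\mu,\nu)=\varepsilon_{\mu}\,M_{qb,b}(\mu,\nu)\prod_{s\in\nu/\mu}\frac{-\chi(s)}{1-b\chi(s)},
\end{equation}
where both sides vanish unless $\nu/\mu$ is a vertical strip.

Let $\delta_a$ be the diagonal matrix with entries $\prod_{s\in\lambda}(a-\chi(s)^{-1})$, so that $\oE_a=\delta_a^{-1}E\delta_a$.
Telescoping along each row gives $\delta_{qb}\delta_b^{-1}=\varepsilon/\varepsilon_{\emp}$.
Thus $\oE_{qb}\oE_b^{\,-1}=\varepsilon^{-1}\delta_b^{-1}\Theta\delta_b$, and this equals $M_{qb,b}$ by \eqref{eq:theta}.
By iteration, \eqref{eq:T2} holds for $a=q^jb$ with every $j\geq0$.
Its entries are polynomials in $a$, so it holds identically.

Inverting \eqref{eq:T2} gives $\oE_a^{\,-1}=\oE_b^{\,-1}M_{b,a}$, where $\oE_a^{\,-1}=\delta_a^{-1}M_{0,1}\delta_a$.
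Now replace $(q,t)$ by $(q^{-1},t^{-1})$.
This inverts $\chi$ and fixes $P_{\lambda}$ by \cite[VI, (4.14)]{Mac}.
By \eqref{eq:M}, it sends $M_{a,b}(\mu,\nu)$ to $q^{|\nu/\mu|}M_{b,a}(\mu,\nu)$.
After cancelling $q^{|\nu/\mu|}$, we obtain \eqref{eq:T1}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
For $0\leq j\leq n$, we define the connected sum
\[
\mathcal{Z}_j\coloneqq\sum\ \prod_{l\leq j}W_l(\lambda^{l-1},\lambda^l)\cdot E(\lambda^j,\nu^j)\cdot\prod_{l>j}W_l(\nu^{l-1},\nu^l).
\]
The sum runs over $\alpha=\lambda^0\subset\cdots\subset\lambda^j\subset\nu^j\subset\cdots\subset\nu^n=\beta$ with $\lambda^l=\lambda^{l-1}$ for $l\in X$, $l\leq j$, and $\nu^l=\nu^{l-1}$ for $l\in Y$, $l>j$.
The left-hand side of the theorem is $\mathcal{Z}_n$, and the right-hand side is $\mathcal{Z}_0$.

To compare $\mathcal{Z}_j$ with $\mathcal{Z}_{j-1}$, fix $\mu=\lambda^{j-1}$ and $\nu=\nu^j$.
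It suffices to show that
\begin{align*}
W_j(\mu,\mu)E(\mu,\nu)&=\sum_{\kappa}E(\mu,\kappa)W_j(\kappa,\nu)&&(j\in X),\\
\sum_{\kappa}W_j(\mu,\kappa)E(\kappa,\nu)&=E(\mu,\nu)W_j(\nu,\nu)&&(j\in Y).
\end{align*}
After removing the common factor $\prod_{s\in\mu/\alpha}G_j(s)\prod_{s\in\beta/\nu}F_j(s)$, these are the $(\mu,\nu)$ entries of \eqref{eq:T1} and \eqref{eq:T2}.
Hence $\mathcal{Z}_n=\mathcal{Z}_{n-1}=\cdots=\mathcal{Z}_0$.
\end{proof}

\section{Indices that are not diagonally constant}\label{sec:sharp}
In Theorem~\ref{thm:schur}, as in \cite{Y1,Ts,FLY}, the exponent of a box depends only on its diagonal.
One would like to allow arbitrary exponents.
This would mean attaching the summand $1/((N-n_1)n_2\cdots n_k)$ to each box with exponent $k$, and finding a suitable range of summation.
This is impossible already for the $2\times2$ square with rows $(1,1)$ and $(1,2)$.

\begin{proposition}
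There is no Boolean combination $\Phi$ of conditions $n_i<n_j$ such that, for all $N$,
\[
\sum_{\substack{0<m_1\leq m_2<m_4<N\\ m_1<m_3\leq m_4}}\frac{1}{m_1m_2m_3m_4^2}=\sum_{\substack{0<n_1,\dots,n_5<N\\ \Phi(n_1,\dots,n_5)}}\frac{1}{(N-n_1)(N-n_2)(N-n_3)(N-n_4)n_5}.
\]
\end{proposition}
\begin{proof}
As $N\to\infty$, the left-hand side tends to
\[
2\zeta(1,1,1,2)+\zeta(1,2,2)+\zeta(2,1,2)+\zeta(1,1,3)+\zeta(2,3).
\]
By the duality and the sum formula $\zeta(1,4)+\zeta(2,3)+\zeta(3,2)=\zeta(5)$, this is $3\zeta(5)+\zeta(2,3)=3.339\ldots$.

On the right-hand side, replace each $n_i$ by $N-n_i$ and split the range according to the relative order of the variables.
We get a finite sum of terms
\[
\sum_{0<m_1<\cdots<m_j<N}\frac{1}{(N-m_i)\,m_1^{b_1}\cdots m_j^{b_j}},
\]
where $b_1+\cdots+b_j=4$, $b_i\geq0$, and $b_l\geq1$ for $l\neq i$.
If $b_i\geq1$, or if $b_l\geq2$ for some $l>i$, then the summand is at most $1/((N-m_i)m_1\cdots m_j)$.
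By partial fractions, the term is then $O(N^{-1}\log^jN)$.

Otherwise, $b_i=0$ and $b_l=1$ for all $l>i$.
If $i=j$, the term tends to $\infty$.
Suppose that $i<j$.
By Theorem~\ref{thm:MSW} and the estimate just made,
\[
\sum_{0<m_i<\cdots<m_j<N}\frac{1}{(N-m_i)m_{i+1}\cdots m_j}\to\zeta(j-i+1),
\]
and the part with bounded $m_i$ tends to $0$.
So the term tends to $\zeta(b_1,\dots,b_{i-1})\zeta(j-i+1)$, where the first factor is $1$ if $i=1$ and $\infty$ if $b_{i-1}=1$.
This product has weight $5$.
Since $\zeta(1,2)=\zeta(3)$, it is $\zeta(5)$ or $\zeta(2)\zeta(3)$ whenever it is finite.

Thus a finite limit of the right-hand side is a combination of $\zeta(5)=1.036\ldots$ and $\zeta(2)\zeta(3)=1.977\ldots$ with non-negative integer coefficients.
No such number lies between $3.2$ and $3.9$.
\end{proof}

\end{document}
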